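\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
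\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rook}{rook}
\newcommand{\IC}{\mathrm{IC}}

\title[Regularity and Kazhdan-Lusztig polynomials]{Castelnuovo-Mumford regularity and degrees of Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Castelnuovo-Mumford regularity of every matrix Schubert variety is the degree of a Kazhdan-Lusztig polynomial, and that both numbers are determined by the dimension of the projectively dual variety. The first equality was known for vexillary permutations, by work of Li-Yong and Yong. Our proof is geometric, and it gives the same result for all orbit closures of bipartite quivers of types $A$ and $D$. We then disprove a conjecture of Yong which bounds the regularity of a tangent cone of a Schubert variety by half the dimension $d$ of a transverse slice. For the family of slices in which the counterexample occurs, we show that the right bound is $d-\Theta(\sqrt d)$.
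\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Grothendieck polynomials} of Lascoux and Sch\"utzenberger \cite{LS} represent the structure sheaves of Schubert varieties in K-theory. They are indexed by permutations $w\in S_n$. The longest permutation has polynomial $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and the others are obtained from the rule
\[
\mathfrak G_{ws_i}=\frac{(1-x_{i+1})\mathfrak G_w-(1-x_i)\,s_i\mathfrak G_w}{x_i-x_{i+1}}\qquad\text{if } w(i)>w(i+1).
\]
Rajchgot, Ren, Robichaux, St.~Dizier and Weigandt \cite{RRRSW} observed that $\deg\mathfrak G_w-\ell(w)$ is the \emph{Castelnuovo-Mumford regularity} of the matrix Schubert variety $X_w$. They computed it for Grassmannian $w$, and proposed studying the regularities of other generalized determinantal ideals in the same way. There are now combinatorial formulas for vexillary permutations \cite{RRW} and for all permutations \cite{PSW}, as well as for two-sided ladders \cite{Rob} and for skew-symmetric matrices \cite{PS,Chou}.

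One would also like to know what these numbers say about the varieties. A hint comes from work of Li and Yong \cite{LY} and Yong \cite{Yong}: at any point of a covexillary Schubert variety, the regularity of the tangent cone is the degree of the \emph{Kazhdan-Lusztig polynomial}. This equates an invariant of a free resolution with a topological invariant. The proof compares two combinatorial rules, and Li and Yong remark that no algebraic or geometric account of the link was available. We give such an account, and it applies to all matrix Schubert varieties. Write $X^*$ for the cone projectively dual to a cone $X$.

\begin{theorem}\label{thm:intro}
Let $w\in S_n$, let $m\geq 2n$, and let $w_0$ be the longest element of $S_m$. Then the Kazhdan-Lusztig polynomial $P_{e,w_0w}(q)$ is monic, and
\[
\deg\mathfrak G_w-\ell(w)\;=\;\reg\C[X_w]\;=\;\deg P_{e,w_0w}(q)\;=\;\tfrac12\big(\dim X_w^*-\codim X_w\big).
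\]
\end{theorem}

Read from right to left, the theorem gives a geometric meaning to the regularity. Read from left to right, it gives an elementary formula (Corollary~\ref{cor:rook}) for the degree of $P_{e,w_0w}$, with no pattern avoidance hypothesis on $w$. By \cite{Irving}, this is the largest degree of a Kazhdan-Lusztig polynomial $P_{u,w_0w}$.

Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main}, which concerns a class of determinantal varieties attached to Dynkin quivers. The class includes the orbit closures of bipartite Dynkin quivers. The result is unconditional in types $A$ and $D$. In type $E$ it holds for those varieties which have rational singularities. The main step in the proof is Proposition~\ref{prop:h}, which expresses the coefficients of the $h$-polynomial as intersection numbers on a resolution of singularities. Their nonvanishing is governed by the same bilinear form that governs the dual variety, and a Fourier transform relates the dual variety to intersection cohomology. For smooth projective varieties with small duals, there is an analogous relation between the canonical class and the dimension of the dual \cite{Ein,BFS}.

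Yong \cite{Yong} suggested that the regularity of every tangent cone of a Schubert variety might be at most the degree of the Kazhdan-Lusztig polynomial, and he conjectured that it obeys the usual upper bound for this degree. In Section~\ref{sec:counter} we show that both statements fail in $S_8$. The failure occurs in the space of matrices considered in \cite[Section~5]{RRRSW}, where we find the correct bound up to a constant in the error term.

\section{Background on Quiver Representations}\label{sec:background}

We work over $\C$, and all representations are finite dimensional. Our references are \cite{ARS,Ringel}. Fix a quiver $Q$ whose underlying graph is a Dynkin diagram of type $A$, $D$ or $E$. A representation $R$ of $Q$ is \mydef{rigid} if $\Ext^1(R,R)=0$. Equivalently, its isomorphism class is open in the space of representations with the same dimension vector.

\subsection{Dynkin determinantal varieties}

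Split the vertices of $Q$ into two sets $I$ and $J$ so that no arrow goes from $J$ to $I$. Let $A$ and $B$ be rigid representations supported on $I$ and on $J$, respectively, and put
\[
V=\bigoplus_{\substack{i\to j\\ i\in I,\ j\in J}}\Hom(A_i,B_j).
\]
For $x\in V$, $a\in\End A$ and $b\in\End B$ we have the composite $bxa\in V$. The connected group $G=\Aut A\times\Aut B$ acts on $V$ by $x\mapsto bxa^{-1}$.

\begin{definition}
A \mydef{Dynkin determinantal variety} is the closure of a $G$-orbit in $V$.
\end{definition}

These varieties are cones, since the action includes the dilations.

\begin{example}\label{ex:msv}
Let $Q$ be a directed path with $2n$ vertices, and let $I$ consist of the first $n$. Take
\[
A=(\C^1\hookrightarrow\C^2\hookrightarrow\cdots\hookrightarrow\C^n),\qquad
B=(\C^n\twoheadrightarrow\cdots\twoheadrightarrow\C^2\twoheadrightarrow\C^1),
\]
with the standard inclusions and projections. Then $V$ is the space of $n\times n$ matrices, $\End A$ consists of the upper triangular matrices, and $\End B$ of the lower triangular ones. For $w\in S_n$, the orbit closure of the matrix with $1$'s in positions $(i,w(i))$ is the \mydef{matrix Schubert variety} $X_w$. Its codimension is $\ell(w)$ \cite{Fulton}.
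\end{example}

\begin{example}\label{ex:D4}
Suppose that $Q$ is \mydef{bipartite}, meaning that each vertex is a source or a sink, and let $I$ be the set of sources. Then $V$ is the space of all representations of $Q$ with a given dimension vector, and we obtain all of its orbit closures.

For instance, let $Q$ have type $D_4$, with three sources of dimension $2$ and a sink of dimension $3$. A general point of $V$ determines three planes in $\C^3$. Requiring the planes to share a line gives an orbit closure $X$, which is a hypersurface of degree $6$ in $\C^{18}$.
\end{example}

A point $x\in V$ glues $A$ and $B$ into a representation $N_x$ of $Q$, with an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow B\longrightarrow N_x\stackrel{p}{\longrightarrow}A\longrightarrow 0.
\end{equation}
This identifies $V$ with $\Ext^1(A,B)$, compatibly with the actions of $\End A$ and $\End B$. Note that $\Hom(B,A)=0$.

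\begin{lemma}\label{lem:orbits}
The group $G$ has finitely many orbits on $V$ and on $V^*$, and all stabilizers are connected. If $Q$ has type $A$ or $D$, then every Dynkin determinantal variety has rational singularities.
\end{lemma}

\begin{proof}
An element of $G$ carrying $x$ to $x'$ is the same as an isomorphism $N_x\to N_{x'}$. Thus there are finitely many orbits by Gabriel's theorem. The stabilizer $\Aut N_x$ is open in the vector space $\End N_x$, so it is connected. The trace pairing identifies $V^*$ with $\bigoplus\Hom(B_j,A_i)$. This is a space of the same kind as $V$, for the quiver in which the arrows from $I$ to $J$ are reversed.

Let $H$ be the product of general linear groups acting on the representations with the dimension vector of $N_x$. Those whose restrictions to $I$ and $J$ are isomorphic to $A$ and $B$ form an open set, isomorphic to $H\times^GV$. The orbit closure of $N_x$ meets this set in $H\times^G\overline{Gx}$. In types $A$ and $D$, orbit closures of representations have rational singularities \cite{BZ1,BZ2}. Hence so does $\overline{Gx}$.
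\end{proof}

\subsection{The Auslander-Reiten quiver}

The indecomposable representations of $Q$ are the vertices of a finite acyclic quiver, the \mydef{Auslander-Reiten quiver}. For a vertex $M$, let $M^-$ and $M^+$ be the direct sums of its immediate predecessors and of its immediate successors. Predecessors of projective representations are projective. Write $\tau$ for the Auslander-Reiten translation, so that $\tau^{-1}M=0$ for injective $M$. Write $\mu_M(R)$ for the multiplicity of $M$ as a summand of $R$. We use the following standard facts.

\begin{itemize}
\item[(AR1)] The arrows can be represented by irreducible morphisms which generate the category of indecomposables, and which form an exact sequence $0\to\tau M\to M^-\to M\to0$ for each nonprojective $M$. In particular $M^-=(\tau M)^+$.
\item[(AR2)] For each indecomposable $M$ and each representation $R$,
\[\dim\Hom(M,R)-\dim\Hom(M^+,R)+\dim\Hom(\tau^{-1}M,R)=\mu_M(R).\]
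In particular, the numbers $\dim\Hom(M,R)$ determine $R$ up to isomorphism.
\item[(AR3)] There is an isomorphism $\Hom(\tau^{-1}R,R')\cong\Ext^1(R',R)^*$, natural in $R$ and $R'$.
\end{itemize}

\section{Dual Varieties and Intersection Cohomology}\label{sec:dual}

In this section and the next we fix $x\in V$, and we write
\[X=\overline{Gx},\qquad N=N_x,\qquad d=\dim X,\qquad c=\dim V-d.\]
The tangent space of $X$ at $x$ is $x\End A+(\End B)x$. Let $\fn\subseteq V^*$ be its annihilator, so that $\dim\fn=c$. The \mydef{dual variety} $X^*$ is the closure of the set of linear forms which vanish on the tangent space at some smooth point of $X$. Thus $X^*=\overline{G\fn}$. It is irreducible and $G$-stable, so it is again an orbit closure. By the biduality theorem, $X\mapsto X^*$ is a bijection from the orbit closures in $V$ to those in $V^*$ (see \cite{Pya}).

\begin{definition}
For $\xi\in\fn$, define a bilinear form on $\End A\times\End B$ by
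\[\beta_\xi(a,b)=\langle\xi,bxa\rangle.\]
Let $\rho(X)$ be the maximum rank of $\beta_\xi$ for $\xi\in\fn$.
\end{definition}

\begin{lemma}\label{lem:dims}
We have $\dim\overline{(\Aut A)\fn}=c+\rho(X)$ and $\dim X^*=c+2\rho(X)$.
\end{lemma}

\begin{proof}
Define $a\xi b\in V^*$ by $\langle a\xi b,y\rangle=\langle\xi,bya\rangle$. By generic smoothness and equivariance, $\dim X^*$ is the maximum rank of the differential of $G\times\fn\to V^*$ at a point $(1,\xi)$. The image of this differential is $\fn+(\End A)\xi+\xi\End B$. Now $V^*/\fn$ is dual to the tangent space of $X$ at $x$. So the dimension of the image modulo $\fn$ is the rank of the form
\[
\big((a,b),(a',b')\big)\longmapsto\langle a\xi+\xi b,\ xa'+b'x\rangle=\beta_\xi(a,b')+\beta_\xi(a',b).
\]
Here we used that $\xi$ vanishes on $xa'a$ and on $bb'x$. This form has rank $2\rk\beta_\xi$. For the group $\Aut A$ we set $b=0$ in the same computation, and the rank becomes $\rk\beta_\xi$.
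\end{proof}

Let $\IC_X$ be the intersection cohomology complex of $X$, normalized to be perverse. The \mydef{local intersection cohomology polynomial} of $X$ at the origin is
\[
P_X(q)=\sum_{j\geq0}\dim\mathcal H^{j-d}(\IC_X)_0\;q^{j/2}.
\]
Since $X$ is a cone, the $j$th coefficient is $\dim I\!H^j(X)$. In particular, the constant term is $1$. Only even $j$ contribute \cite{Lusztig}, although we will not need this.

The next proposition uses standard tools. For the comparison of the Fourier transform with the duality of orbits, see also \cite{EM}.

\begin{proposition}\label{prop:fourier}
We have $P_{X^*}(q)=q^{\rho(X)}P_X(q^{-1})$. Hence $P_X$ is monic of degree $\rho(X)$.
\end{proposition}

\begin{proof}
The Fourier-Sato transform, shifted by $\dim V$, is an equivalence $\Phi$ from $G$-equivariant perverse sheaves on $V$ to those on $V^*$. It preserves singular supports under the identification $T^*V=V\times V^*=T^*V^*$, and
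\begin{equation}\label{eq:stalk}
\mathcal H^j(\Phi K)_0\cong H^{j+\dim V}_{\{0\}}(V,K).
\end{equation}
See \cite{Bry} or \cite[Sections 3.7, 5.5 and 10.3]{KS}.

Since stabilizers are connected, the simple equivariant perverse sheaves on $V$ and $V^*$ are the intersection cohomology complexes of the orbit closures. So there is a bijection $X\mapsto X'$ of orbit closures with $\Phi(\IC_X)=\IC_{X'}$. The singular support of $\IC_X$ contains the conormal variety of $X$, whose projection to $V^*$ is $X^*$. Therefore $X^*\subseteq X'$. Both $X\mapsto X^*$ and $X\mapsto X'$ are bijections between the same two finite sets, so $\sum_X\dim X^*=\sum_X\dim X'$. It follows that $X'=X^*$ for every $X$.

By \eqref{eq:stalk} and the Verdier self-duality of $\IC_X$, the space $\mathcal H^{j-\dim X^*}(\IC_{X^*})_0$ is dual to $\mathcal H^{j'-d}(\IC_X)_0$, where $j+j'=d+\dim X^*-\dim V$. This sum is $2\rho(X)$ by Lemma~\ref{lem:dims}, which proves the identity. The last claim follows because $P_{X^*}$ has constant term $1$.
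\end{proof}

\begin{example}\label{ex:D4dual}
Let $X$ be the hypersurface of Example~\ref{ex:D4}. A general point of $X^*$ is a triple of rank one maps $\C^3\to\C^2$ whose kernels share a line. So $\dim X^*=2+3\cdot3=11$, and $\deg P_X=\rho(X)=5$.
\end{example}

\section{Castelnuovo-Mumford regularity of Dynkin determinantal varieties}\label{sec:reg}

We now show that the regularity of $X$ is also equal to $\rho(X)$.

\subsection{Preliminaries on Hilbert series and multidegrees}

The \mydef{Castelnuovo-Mumford regularity} $\reg\C[X]$ is the largest $j-i$ such that $\operatorname{Tor}_i^{\C[V]}(\C[X],\C)_j\neq0$. The \mydef{$h$-polynomial} of $X$ is defined by
\[\sum_{k\geq 0}\dim\C[X]_k\,t^k=\frac{h_X(t)}{(1-t)^d}.\]
If $X$ is Cohen-Macaulay, and in particular if it has rational singularities, then
\begin{equation}\label{eq:regh}
\reg\C[X]=\deg h_X(t).
\end{equation}
For matrix Schubert varieties, $(1-t)^{\ell(w)}h_{X_w}(t)=\mathfrak G_w(1-t,\dots,1-t)$ by \cite{KM}, and this gives
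\begin{equation}\label{eq:regG}
\reg\C[X_w]=\deg\mathfrak G_w-\ell(w).
\end{equation}
See \cite[Section~4]{RRRSW} for both equations.

We also need a criterion for positivity of multidegrees \cite[Theorem~A]{CCLMZ}. Let $\Gamma$ be an irreducible subvariety of a product of two projective spaces. Let $H_1,H_2$ be the hyperplane classes and $\Gamma_1,\Gamma_2$ the two projections of $\Gamma$. For nonnegative $i,j$ with $i+j=\dim\Gamma$,
\begin{equation}\label{eq:positive}
\int_\Gamma H_1^iH_2^j\neq0\quad\Longleftrightarrow\quad i\leq\dim\Gamma_1\ \text{ and }\ j\leq\dim\Gamma_2.
\end{equation}

\subsection{A resolution of singularities}

The construction below adapts the desingularizations by Grassmannians of subfunctors in \cite{CFR,CS}.

By a \mydef{functor} we mean a contravariant $\C$-linear functor from representations of $Q$ to finite dimensional vector spaces. As $Q$ has finitely many indecomposables, functors are the same as modules over a finite dimensional algebra. The projective functors are $\widehat R=\Hom(-,R)$, and $\Hom(\widehat R,F)=F(R)$ for every functor $F$.

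Let $U_0\subseteq\widehat A$ be the image of $\widehat p:\widehat N\to\widehat A$. By \eqref{eq:ext}, it has the projective resolution $0\to\widehat B\to\widehat N\to U_0\to0$. Put
\[u(R)=\dim U_0(R)=\dim\Hom(R,N)-\dim\Hom(R,B).\]
By (AR2), every indecomposable $M$ satisfies
\begin{equation}\label{eq:mesh}
u(M^+)-u(M)-u(\tau^{-1}M)=\mu_M(B)-\mu_M(N).
\end{equation}

\begin{definition}
Let $Z$ be the projective scheme of subfunctors $U\subseteq\widehat A$ with $\dim U(R)=u(R)$ for all $R$. Let $\cU(R)\subseteq Z\times\Hom(R,A)$ be the subbundle with fibers $U(R)$.
\end{definition}

The bundle $\cU(R)$ is additive in $R$, and $\cU(B)=0$. If $R$ is projective, then $\cU(R)$ is the whole trivial bundle with fiber $\Hom(R,A)$. The group $\Aut A$ acts on $Z$ and on all these bundles.

\begin{lemma}\label{lem:smooth}
The scheme $Z$ is smooth, and the orbit $(\Aut A)U_0$ is dense in it.
\end{lemma}

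\begin{proof}
Let $U\in Z$. It is a quotient of a projective functor, so it is the image of $\widehat f$ for some morphism $f:R\to A$. Evaluating at projective representations shows that $f$ is surjective. With $R'=\ker f$, we get a projective resolution
\begin{equation}\label{eq:resU}
0\to\widehat{R'}\to\widehat R\to U\to0.
\end{equation}
Since $U$ and $U_0$ have the same dimensions, (AR2) gives $R\oplus B\cong N\oplus R'$. So, after extending $f$ by zero on $B$, we see that $U$ is the image of $\widehat f$ for an exact sequence of the form
\[
0\longrightarrow B\oplus R'\stackrel{\iota}{\longrightarrow}N\oplus R'\stackrel{f}{\longrightarrow}A\longrightarrow0.
\]

Fix $R'$ and consider all such sequences. Because $A$ is rigid, the maps $\iota$ that occur form an open subset of $\Hom(B\oplus R',N\oplus R')$. The pairs $(\iota,f)$ form a principal $\Aut A$-bundle over this subset. They therefore form an irreducible variety, and taking the image of $\widehat f$ defines a morphism from it to $Z$. On a dense open set, the component $R'\to R'$ of $\iota$ is invertible. There $N\oplus R'=N\oplus\iota(R')$, so $f|_N$ is surjective and defines the same subfunctor as $f$. Since $\Hom(B,A)=0$, we have $f|_N=ap$ for some $a\in\Aut A$, and this subfunctor is $aU_0$. Hence $U$ lies in the closure of the orbit of $U_0$.

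The tangent space of $Z$ at $U$ is $\Hom(U,\widehat A/U)$. By \eqref{eq:resU}, this is the kernel of
\[(\widehat A/U)(R)\longrightarrow(\widehat A/U)(R').\]
This map is surjective, because the cokernel of $\Hom(R,A)\to\Hom(R',A)$ embeds in $\Ext^1(A,A)=0$. As $R\oplus B\cong N\oplus R'$, the tangent space has dimension $\dim\Hom(N,A)-u(N)$, which does not depend on $U$. At $U_0$ the tangent space is $\Hom(N,A)/U_0(N)$. The differential $a\mapsto ap$ of the orbit map is onto this space. So all tangent spaces have the dimension of the dense orbit, and $Z$ is smooth.
\end{proof}

By (AR3) we have $\Hom(\tau^{-1}B,A)=V^*$. Applying $\Hom(A,-)$ to \eqref{eq:ext} and using that $A$ is rigid gives $\Ext^1(A,N)=V/x\End A$. Hence
\[\Hom(\tau^{-1}N,A)=(x\End A)^\perp\subseteq V^*.\]
Both identifications are $\Aut A$-equivariant. We define three vector bundles on $Z$:
\begin{gather*}
\cE=\cU(\tau^{-1}B)^\perp\subseteq Z\times V,\\
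\cF=\cU(N)\subseteq Z\times\Hom(N,A),\qquad \cG=\cU(\tau^{-1}N)\subseteq Z\times V^*.
\end{gather*}

\begin{lemma}\label{lem:bundles}
The projections from the total spaces of these bundles have the following properties.
\begin{enumerate}
\item $\cE$ maps birationally onto $X$.
\item $\cF$ maps birationally onto $\Hom(N,A)$.
\item $\cG$ has rank $c$, and its image in $V^*$ has dimension $c+\rho(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $R$, (AR3) shows that $U_0(\tau^{-1}R)$ is the annihilator of the kernel of $p^*:\Ext^1(A,R)\to\Ext^1(N,R)$. This kernel consists of the pushouts of \eqref{eq:ext} along morphisms $B\to R$. Take $R=B$ and $R=N$, and note that $\Hom(B,N)=\End B$. We find that the fibers of $\cE$ and $\cG$ at $U_0$ are $(\End B)x$ and $\fn$. By Lemma~\ref{lem:smooth}, the images of $\cE$ and $\cG$ are $X$ and $\overline{(\Aut A)\fn}$. Now (3) follows from Lemma~\ref{lem:dims}.

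The map $\cE\to X$ is $G$-equivariant, with $\Aut B$ acting trivially on $Z$. So for (1) it is enough to show that $x$ has only one preimage. Suppose that $(U,x)\in\cE$, and let $f\in U(R)$. For every $g\in\Hom(\tau^{-1}B,R)=\Ext^1(R,B)^*$ we have $fg\in U(\tau^{-1}B)$, and so
\[\langle g,f^*x\rangle=\langle fg,x\rangle=0.\]
Thus $f^*x=0$, which means that $f$ factors through $p$. Hence $U\subseteq U_0$, and so $U=U_0$.

Finally, if $p\in U(N)$ then $U_0\subseteq U$, and again $U=U_0$. Since $(\Aut A)p$ is dense in $\Hom(N,A)$, this proves (2).
\end{proof}

To integrate over $Z$, we embed it in a tower of Grassmann bundles $\widetilde Z$. Attach to each projective indecomposable $M$ the trivial bundle $\cU(M)$ with fiber $\Hom(M,A)$. Starting from a point, go through the nonprojective indecomposables $M$ in an order compatible with the arrows. At each step form the Grassmann bundle of $u(M)$-dimensional subspaces $\cU(M)\subseteq\cU(M^-)$, where $\cU(M^-)$ is the sum of the bundles attached to the predecessors of $M$. Every arrow $M'\to M$ now gives a map $\cU(M)\to\cU(M')$. The composites $\cU(M)\to\cU(M^-)\to\cU(\tau M)$ form a section of
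\[\mathcal W=\bigoplus_{M\text{ nonprojective}}\Hom\big(\cU(M),\cU(\tau M)\big).\]

\begin{lemma}\label{lem:tower}
The zero scheme of this section is $Z$, and $\dim Z=\dim\widetilde Z-\rk\mathcal W$.
\end{lemma}

\begin{proof}
By (AR1), a family of subfunctors of $\widehat A$ over any base is a collection of subbundles $\cU(M)$ of the trivial bundles $\Hom(M,A)$ which is preserved by the arrows. For nonprojective $M$, the space $\Hom(M,A)$ is the kernel of $\Hom(M^-,A)\to\Hom(\tau M,A)$. So, once the earlier subbundles are chosen, the possible $\cU(M)$ are the subbundles of $\cU(M^-)$ which map to zero in $\cU(\tau M)$. This proves the first claim. Applying \eqref{eq:mesh} to $\tau M$, we get
\[
\dim\widetilde Z-\rk\mathcal W=\sum_{M\text{ nonprojective}}u(M)\big(u(M^-)-u(M)-u(\tau M)\big)=u(\tau^{-1}B)-u(\tau^{-1}N).
\]
By Lemma~\ref{lem:bundles}, this equals $(\dim V-\rk\cE)-c=d-\rk\cE=\dim Z$.
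\end{proof}

\subsection{A formula for the \texorpdfstring{$h$}{h}-polynomial}

By Lemmas~\ref{lem:smooth} and~\ref{lem:tower}, the class of $Z$ in $\widetilde Z$ is the Euler class of $\mathcal W$, and the tangent bundle of $Z$ has K-theory class
\begin{equation}\label{eq:tangent}
\sum_{M\text{ nonprojective}}\cU(M)^*\otimes\big(\cU(M^-)-\cU(M)-\cU(\tau M)\big).
\end{equation}
This special shape lets us remove the Todd class from the Hirzebruch-Riemann-Roch formula by a change of variables. The idea is the one behind the expression of isobaric divided differences through ordinary ones. A similar device on the permutohedral variety appears in \cite{BEST}.

Introduce $u(M)$ formal variables for each nonprojective indecomposable $M$, to stand for the Chern roots of $\cU(M)$. The roots of a trivial bundle are all $0$. We write $z\in\cU(R)$ to mean that $z$ runs over the roots of $\cU(R)$. Let $\varphi(z)=z+O(z^2)$ be a power series over $\mathbb Q(t)$, and set
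\[
\delta(y,z)=\frac{\varphi(z)-\varphi(y)}{z-y},\qquad \delta(R,R')=\prod_{y\in\cU(R),\ z\in\cU(R')}\delta(y,z).
\]
These are power series with constant term $1$. For a power series $F$, let $F^\varphi$ be the result of replacing each variable $z$ by $\varphi(z)$.

\begin{lemma}\label{lem:change}
Let $F$ be a power series over $\mathbb Q(t)$ which is symmetric in the roots of each $\cU(M)$. Then
\[
\int_ZF=\int_ZF^\varphi\,\Delta,\qquad\text{where}\quad \Delta=\prod_{M\text{ nonprojective}}\frac{\delta(M,M)\,\delta(M,\tau M)}{\delta(M,M^-)}.
\]
\end{lemma}

\begin{proof}
Consider the Grassmann bundle of $k$-planes in a bundle with roots $\alpha_1,\dots,\alpha_r$, and let $z_1,\dots,z_k$ be the roots of the tautological subbundle. Pushforward is given by the operator
\[
\partial F=\sum_{K\subseteq\{1,\dots,r\},\ |K|=k}\frac{F|_{z=\alpha_K}}{\prod_{i\in K,\,j\notin K}(\alpha_j-\alpha_i)}.
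\]
We compute this with independent variables $\alpha_i$. The result is a power series, and we then specialize the $\alpha_i$ to the actual roots. Comparing the terms for each $K$ gives
\[
\partial\left(F^\varphi\cdot\frac{\prod_{i,j}\delta(z_i,z_j)}{\prod_{i,j}\delta(z_i,\alpha_j)}\right)=(\partial F)^\varphi.
\]
Since $\varphi(0)=0$, this remains true when the $\alpha_i$ are specialized to other variables or to $0$. Apply it to each step of the tower, from the last to the first. The final result is a constant, which the substitution does not change. Thus
\[
\int_{\widetilde Z}F=\int_{\widetilde Z}F^\varphi\prod_M\frac{\delta(M,M)}{\delta(M,M^-)}.
\]
Now replace $F$ by $F\epsilon$, where $\epsilon$ is the Euler class of $\mathcal W$ written as a product of differences of roots. The lemma follows because $\epsilon^\varphi=\epsilon\prod_M\delta(M,\tau M)$.
\end{proof}

Write $s_k$ for the $k$th Segre class, that is, the degree $k$ part of the inverse of the total Chern class.

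\begin{proposition}\label{prop:h}
For every Dynkin determinantal variety $X$,
\[
\sum_{k\geq0}\chi(Z,\Sym^k\cE^*)\,t^k=\frac{\sum_{k\geq 0}h_kt^k}{(1-t)^d},\qquad\text{where}\quad h_k=\int_Zs_{\dim Z-k}(\cF)\,s_k(\cG).
\]
Moreover, $h_k\neq0$ if and only if $0\leq k\leq\rho(X)$.
\end{proposition}

\begin{proof}
Take
\[
\varphi(z)=\frac{(1-t)(e^z-1)}{1-te^z},\qquad g(z)=\frac{1-t}{1-te^z}.
\]
Direct computation gives
\begin{equation}\label{eq:g}
1+\frac{t\varphi(z)}{1-t}=g(z),\qquad 1+\frac{\varphi(z)}{1-t}=g(z)e^z,
\end{equation}
and $\varphi(z)-\varphi(y)=g(y)g(z)(e^z-e^y)$. Hence
\begin{equation}\label{eq:delta}
\frac1{\delta(y,z)}=\frac{z-y}{1-e^{-(z-y)}}\cdot\frac1{g(y)}\cdot\frac1{g(z)e^z}.
\end{equation}

We substitute \eqref{eq:delta} into $\Delta$ and collect the three kinds of factors. By \eqref{eq:tangent}, the first factors multiply to the Todd class $\td(Z)$. In the other two we may ignore the roots of trivial bundles, since $g(0)=1$. So let $M$ be nonprojective. For a root $y$ of $\cU(M)$, the factor $1/g(y)$ has total exponent
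\[u(M^-)-u(M)-u(\tau M)=\mu_{\tau M}(B)-\mu_{\tau M}(N).\]
For a root $z$ of $\cU(M)$, the factor $1/(g(z)e^z)$ comes from the terms of $\Delta$ indexed by the successors of $M$, which are all nonprojective, and from those indexed by $M$ and $\tau^{-1}M$. Its total exponent is
\[u(M^+)-u(M)-u(\tau^{-1}M)=\mu_M(B)-\mu_M(N).\]
Both equalities are cases of \eqref{eq:mesh}. Since $\cU(B)=0$, we conclude that
\[
\Delta=\td(Z)\prod_{z\in\cU(\tau^{-1}B)}g(z)^{-1}\ \prod_{z\in\cG}g(z)\ \prod_{z\in\cF}g(z)e^z.
\]

Apply Lemma~\ref{lem:change} to
\[
F=\prod_{z\in\cG}\Big(1+\frac{tz}{1-t}\Big)^{-1}\prod_{z\in\cF}\Big(1+\frac z{1-t}\Big)^{-1}.
\]
By \eqref{eq:g}, the series $F^\varphi$ cancels the last two products in $\Delta$. We obtain
\[
\frac{\sum_kh_kt^k}{(1-t)^{\dim Z}}=\int_ZF=\int_Z\td(Z)\prod_{z\in\cU(\tau^{-1}B)}\frac{1-te^z}{1-t}.
\]
The bundle $\cE^*$ is the quotient of the trivial bundle $V^*$ by $\cU(\tau^{-1}B)$. So by the Hirzebruch-Riemann-Roch theorem, the right side is $(1-t)^{\rk\cE}\sum_k\chi(Z,\Sym^k\cE^*)t^k$. As $\dim Z+\rk\cE=d$, this proves the formula.

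For the last claim, consider the map
\[
\PP(\cF\oplus\mathcal O)\times_Z\PP(\cG\oplus\mathcal O)\longrightarrow\PP(\Hom(N,A)\oplus\C)\times\PP(V^*\oplus\C),
\]
where $\PP$ denotes spaces of lines. Let $\Gamma$ be its image. By Lemma~\ref{lem:bundles}, the map is birational onto $\Gamma$, and
\[\dim\Gamma_1=\dim Z+\rk\cF,\qquad\dim\Gamma_2=c+\rho(X),\qquad\dim\Gamma=\dim\Gamma_1+c.\]
In particular $\rho(X)\leq\dim\Gamma_1$. Pushing forward to $Z$ gives
\[h_k=\int_\Gamma H_1^{\dim\Gamma_1-k}H_2^{c+k}\qquad\text{for }0\leq k\leq\dim\Gamma_1,\]
and $h_k=0$ for larger $k$. The claim now follows from \eqref{eq:positive}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a Dynkin determinantal variety. If $Q$ has type $E$, assume that $X$ has rational singularities. Then $P_X(q)$ is monic, and
\[
\reg\C[X]=\deg P_X(q)=\tfrac12\big(\dim X^*-\codim X\big)=\rho(X).
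\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:orbits} or by assumption, $X$ has rational singularities. By Lemmas~\ref{lem:smooth} and~\ref{lem:bundles}, the map $\cE\to X$ is a resolution of singularities. Hence $H^0(Z,\Sym^k\cE^*)=\C[X]_k$ and the higher cohomology vanishes. Proposition~\ref{prop:h} shows that $\deg h_X=\rho(X)$, so $\reg\C[X]=\rho(X)$ by \eqref{eq:regh}. The rest is Lemma~\ref{lem:dims} and Proposition~\ref{prop:fourier}.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $X\subseteq V$ be a Dynkin determinantal variety of type $A$ or $D$. Then
\[\reg\C[X]=\reg\C[X^*]=\tfrac12\big(\dim X+\dim X^*-\dim V\big).\]
If $X\neq\{0\}$, then $\reg\C[X]\leq\frac12(\dim X-1)$.
\end{corollary}

\begin{proof}
The variety $X^*$ is a Dynkin determinantal variety of the same type, and $X^{**}=X$. So Theorem~\ref{thm:main} applies to both. If $X\neq\{0\}$, then $X^*\neq V^*$.
\end{proof}

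For a bipartite quiver, the proof of Proposition~\ref{prop:fourier} identifies $X\mapsto X^*$ with the change of orientation in Lusztig's parametrization of the canonical basis. This is an explicit piecewise linear bijection \cite{Lusztig}, so Corollary~\ref{cor:dual} computes the regularity combinatorially.

\begin{example}
The hypersurface of Examples~\ref{ex:D4} and~\ref{ex:D4dual} has degree $6$. Its regularity is therefore $5$, in agreement with Theorem~\ref{thm:main}.
\end{example}

\begin{example}
The theorem does not extend to orbit closures of quivers with arbitrary orientation. The quadric $\sum_{i=1}^nx_iy_i=0$, for $n\geq2$, is an orbit closure in the space of representations $\C\to\C^n\to\C$. It has regularity $1$, while its local intersection cohomology polynomial is $1+q^{n-1}$.
\end{example}

\subsection{Regularity of matrix Schubert varieties}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
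By Example~\ref{ex:msv}, Theorem~\ref{thm:main} and \eqref{eq:regG}, it remains to show that $P_{X_w}=P_{e,w_0w}$. Taking the northwest $n\times n$ block is a smooth map from $GL_m$ to the space of $n\times n$ matrices. By \cite{Fulton}, the preimage of $X_w$ is the closure of $B_-wB_+$, where $B_-$ and $B_+$ are the lower and upper triangular subgroups. Since $m\geq2n$, the permutation matrix of $w_0$ maps to $0$. So $P_{X_w}$ is the local intersection cohomology polynomial of $\overline{B_-wB_+}$ at $w_0$. After translating by $w_0$, this is $P_{e,w_0w}$ by \cite{KL}. The convention for permutation matrices does not matter, because Kazhdan-Lusztig polynomials are invariant under inversion and under conjugation by $w_0$.
\end{proof}

The number $\rho(X_w)$ is easy to evaluate. The \mydef{Rothe diagram} of $w$ is $D(w)=\{(i,j)\mid j<w(i),\ i<w^{-1}(j)\}$. Let
\[D_k(w)=\{(i,j)\in D(w)\mid i>k,\ j>w(k)\}.\]
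Write $\rook(D)$ for the largest number of cells of $D$ with no two in the same row or column.

\begin{corollary}\label{cor:rook}
In the notation of Theorem~\ref{thm:intro},
\[\deg P_{e,w_0w}(q)=\reg\C[X_w]=\sum_{k=1}^n\rook\big(D_k(w)\big).\]
\end{corollary}

\begin{proof}
Let $x$ be the permutation matrix of $w$. Then $\fn$ consists of the matrices $(\xi_{ij})$ supported on $D(w)$, and
\[
\beta_\xi(a,b)=\sum_{k=1}^n\ \sum_{(i,j)\in D_k(w)}\xi_{ij}\,b_{ik}\,a_{w(k),j}.
\]
Different values of $k$ involve disjoint sets of entries of $a$ and $b$. For general $\xi$, the $k$th summand has rank $\rook(D_k(w))$.
\end{proof}

The second equality is equivalent to the regularity formula of Pechenik, Speyer and Weigandt \cite{PSW}, which we have not used. Indeed, the cells of $D_k(w)$ are the inversions of $w$ restricted to $\Sigma_k=\{i>k\mid w(i)>w(k)\}$. By Dilworth's theorem, $\rook(D_k(w))$ is $|\Sigma_k|$ minus the length of a longest increasing subsequence of this restriction.

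\begin{example}
For $w=1457236$, the nonzero terms of the sum are $3$, $1$ and $1$. These are the sizes of the Sylvester triangles which give regularity $5$ for this permutation in \cite[Section~5.2]{RRRSW}. We conclude that $P_{e,w_0w}$ is monic of degree $5$ in $S_{14}$.
\end{example}

\section{On the regularity of Schubert varieties intersected with an opposite cell}\label{sec:counter}

Corollary~\ref{cor:dual} bounds the regularity by half the dimension. In this section we consider the conjecture of Yong that all Schubert singularities satisfy this bound. We give a counterexample and a corrected bound for a family of slices, and we finish with a question.

\subsection{Slices at a Grassmannian permutation}

Fix $n=k+l$. As in \cite[Section~5]{RRRSW}, let $Y$ be the space of matrices
\[\begin{bmatrix}M&I_k\\ I_l&0\end{bmatrix},\]
where $M$ has size $k\times l$. Let $v\in S_n$ be the permutation obtained at $M=0$. For any $w\leq v$ in Bruhat order, not necessarily Grassmannian, put $Y_w=Y\cap X_w$. This is a \mydef{Kazhdan-Lusztig variety}. It is a Cohen-Macaulay cone of dimension $d=kl-\ell(w)$, and it is a transverse slice at $v$ to the Schubert variety $\overline{B_-wB_+}/B_+$; see \cite{WY}. So the tangent cone of this Schubert variety at $v$ is the product of $Y_w$ with a vector space, and it has the same regularity as $Y_w$.

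Label the cell $(i,j)$ of the $k\times l$ rectangle by $s_{i+j-1}$. A set $\Pi$ of cells is a \mydef{pipe dream} for $w$ if its labels have Demazure product $w$, when the rows are read from right to left, starting at the top. By \cite[Theorem~4.5]{WY},
\[(1-t)^{\ell(w)}h_{Y_w}(t)=\sum_\Pi(-1)^{|\Pi|-\ell(w)}(1-t)^{|\Pi|},\]
where the sum is over the pipe dreams for $w$. The terms of top degree do not cancel. Thus, if $m(w)$ is the least number of cells omitted by a pipe dream for $w$, then
\begin{equation}\label{eq:pipe}
\reg\C[Y_w]=d-m(w).
\end{equation}

\subsection{A conjecture of Yong, a counterexample, and a corrected bound}

For $y<z$ in $S_n$, let $R_{y,z}$ be the coordinate ring of the tangent cone of $\overline{B_+zB_+}/B_+$ at $y$.

\begin{conjecture}[{\cite[Conjecture~1.3]{Yong}}]\label{conj:Yong}
$\reg R_{y,z}\leq\frac12\big(\ell(z)-\ell(y)-1\big)$.
\end{conjecture}

For the varieties above, this says that $\reg\C[Y_w]\leq(d-1)/2$ when $w<v$. The conjecture is true for covexillary $z$, and it follows from computer calculations for $n\leq7$ \cite{LY,Yong}.

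\begin{lemma}\label{lem:parabolic}
Suppose that $w\leq v$ is the longest element of a subgroup $W$ generated by simple transpositions. Then $m(w)$ is the number of cells whose label is not in $W$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of cells with labels in $W$. It contains every pipe dream for $w$, and there is at least one because $w\leq v$. So the Demazure product of $\Pi$ is at least $w$. It also lies in $W$, so it equals $w$.
\end{proof}

\begin{example}\label{ex:counter}
Let $k=l=4$, so that $v=56781234$. Let $w=21654387$, the longest element of $S_2\times S_4\times S_2$. The indices of the labels are
\[
\begin{array}{|c|c|c|c|}\hline
\mathbf 1&2&3&4\\\hline
2&\mathbf 3&\mathbf 4&\mathbf 5\\\hline
3&\mathbf 4&\mathbf 5&6\\\hline
4&\mathbf 5&6&\mathbf 7\\\hline
\end{array}
\]
The bold cells give a reduced word for $w$, so $w\leq v$ and $d=16-8=8$. There are four cells labeled $s_2$ or $s_6$. By Lemma~\ref{lem:parabolic} and \eqref{eq:pipe}, the regularity is $4$. In the notation of Conjecture~\ref{conj:Yong},
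\[
\reg R_{43218765,\;78345612}=4>\tfrac72=\tfrac12(20-12-1).
\]
So the conjecture is false. Concretely, $Y_w$ consists of the $4\times4$ matrices $M$ of rank at most $2$ with $m_{11}=m_{44}=0$, whose two middle rows are linearly dependent and whose two middle columns are linearly dependent.
\end{example}

In this example the $h$-polynomial has degree $4$, while the Kazhdan-Lusztig polynomial has degree at most $3$. So the two degree inequalities observed for small $n$ in \cite[Proposition~2.1(A),(B)]{LY} also fail in $S_8$. In fact, the constant $\frac12$ in Conjecture~\ref{conj:Yong} cannot be replaced by any constant less than $1$.

\begin{theorem}\label{thm:sqrt}
For all $k,l$ and all $w\leq v$, the variety $Y_w$ of dimension $d$ satisfies
\[\reg\C[Y_w]\leq d-\sqrt d.\]
If $l=2k$ and $w$ is the longest element of $S_k\times S_k\times S_k$, then $w\leq v$, $d=k(k+3)/2$, and
\[\reg\C[Y_w]=d-2k\geq d-\sqrt{8d}.\]
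\end{theorem}

\begin{proof}
Let $\Pi$ be a pipe dream for $w$ which omits $m(w)$ cells. Suppose that $\Pi$ contains all of row $i$. Then $w\geq s_{i+l-1}\cdots s_{i+1}s_i$, and the latter permutation fixes $1,\dots,i-1$ and sends $i$ to $i+l$. So the northwest $i\times(i+l-1)$ submatrix has rank at most $i-1$ at every point of $Y_w$. This says that row $i$ of $M$ is zero. In the same way, column $j$ of $M$ is zero if $\Pi$ contains all of column $j$. Thus the matrices $M$ occurring in $Y_w$ are supported on a fixed set of at most $m(w)$ rows and at most $m(w)$ columns. Hence $d\leq m(w)^2$, and the first claim follows from \eqref{eq:pipe}.

For the second claim, consider the three staircases
\[\{i+j\leq k\},\qquad\{j>k,\ i+j\leq2k\},\qquad\{i+j\geq2k+2\}\]
in the $k\times 2k$ rectangle. They give reduced words for the longest elements of the three copies of $S_k$. So $w\leq v$ and $d=2k^2-3\binom k2=k(k+3)/2$. Each of $s_k$ and $s_{2k}$ labels $k$ cells, so $m(w)=2k$ by Lemma~\ref{lem:parabolic}. Finally, $(2k)^2\leq8d$.
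\end{proof}

\subsection{A question for the general case}

When $w$ is Grassmannian with descent at $k$, the equations of $Y_w$ bound the ranks of initial sets of columns and of final sets of rows of $M$. These are the patches of Grassmannian Schubert varieties studied in \cite{RRRSW,RRW}. After reversing the rows, they are orbit closures for the rectangular version of Example~\ref{ex:msv}. So Theorem~\ref{thm:main} recovers the equality $\deg P_{Y_w}=\reg\C[Y_w]$ of \cite{LY,Yong} in this case. For the permutations of Theorem~\ref{thm:sqrt} with $k\geq5$, we have instead $\deg P_{Y_w}<d/2<\reg\C[Y_w]$. This leaves open the inequality opposite to the one suggested in \cite{Yong}.

\begin{question}
Is $\deg P_{Y_w}(q)\leq\reg\C[Y_w]$ for every $w\leq v$? For which $w$ does equality hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

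\bibitem{BFS} M.~Beltrametti, M.~L.~Fania and A.~Sommese, \emph{On the discriminant variety of a projective manifold}, Forum Math. 4 (1992).

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem{BZ1} G.~Bobi\'nski and G.~Zwara, \emph{Normality of orbit closures for Dynkin quivers of type $A_n$}, Manuscripta Math. 105 (2001).

\bibitem{BZ2} G.~Bobi\'nski and G.~Zwara, \emph{Schubert varieties and representations of Dynkin quivers}, Colloq. Math. 94 (2002).

\bibitem{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

\bibitem{CFR} G.~Cerulli Irelli, E.~Feigin and M.~Reineke, \emph{Desingularization of quiver Grassmannians for Dynkin quivers}, Adv. Math. 245 (2013).

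\bibitem{Chou} J.~C.-A.~Chou, \emph{Castelnuovo-Mumford regularity of skew-symmetric matrix Schubert varieties}, arXiv:2609.24957.

\bibitem{CS} W.~Crawley-Boevey and J.~Sauter, \emph{On quiver Grassmannians and orbit closures for representation-finite algebras}, Math. Z. 285 (2017).

\bibitem{Ein} L.~Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. 86 (1986).

\bibitem{EM} S.~Evens and I.~Mirkovi\'c, \emph{Fourier transform and the Iwahori-Matsumoto involution}, Duke Math. J. 86 (1997).

\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).

\bibitem{Irving} R.~Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

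\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris 295 (1982).

\bibitem{LY} L.~Li and A.~Yong, \emph{Kazhdan-Lusztig polynomials and drift configurations}, Algebra Number Theory 5 (2011); arXiv:1006.1887.

\bibitem{Lusztig} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).

\bibitem{PSW} O.~Pechenik, D.~Speyer and A.~Weigandt, \emph{Castelnuovo-Mumford regularity of matrix Schubert varieties}, Selecta Math. 30 (2024); arXiv:2111.10681.

\bibitem{PS} O.~Pechenik and M.~St.~Denis, \emph{Degrees of $P$-Grothendieck polynomials and regularity of Pfaffian varieties}, arXiv:2405.17645.

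\bibitem{Pya} V.~Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. 9 (1975).

\bibitem{RRRSW} J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier and A.~Weigandt, \emph{Degrees of symmetric Grothendieck polynomials and Castelnuovo-Mumford regularity}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1912.04477.

\bibitem{RRW} J.~Rajchgot, C.~Robichaux and A.~Weigandt, \emph{Castelnuovo-Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}, J. Algebra 617 (2023).

\bibitem{Ringel} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Rob} C.~Robichaux, \emph{Castelnuovo-Mumford regularity for $321$-avoiding Kazhdan-Lusztig varieties}, arXiv:2308.14208.

\bibitem{WY} A.~Woo and A.~Yong, \emph{A Gr\"obner basis for Kazhdan-Lusztig ideals}, Amer. J. Math. 134 (2012).

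\bibitem{Yong} A.~Yong, \emph{Castelnuovo-Mumford regularity and Schubert geometry}, arXiv:2202.06362.

\end{thebibliography}

\end{document}
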